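\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Eq}[1]{Eq.\,\eqref{eq:#1}}

\title{Split-Step Fourier Dynamics at the Lowest Communication Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of universal dynamics in quantum gases need grids that outgrow the memory of one graphical processing unit (GPU).
When the split-step Fourier method is distributed over several GPUs, almost the whole field is moved twice in every time step.
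We determine how much of this traffic is necessary.
For subdomains of width $L$, mesh ratio $\tau$ and operator-norm accuracy $\eps$, the least number of complex values that a GPU must receive per grid line is $\ell(2\Lambda-\ell)/\pi^{2}+O(\Lambda)$, where $\Lambda=\ln(\tau/\eps)$ and $\ell=\min\{\Lambda,\ln_{+}(L/\Lambda)\}$.
This stays bounded as the grid grows, and the lower bound covers non-linear, interactive algorithms.
We also give an explicit, exactly unitary and translation-invariant kinetic step which has the same leading cost for a fixed number of GPUs connected through a host.
It yields a distributed integrator for the spin-1 Bose gas that is symplectic and conserves atom number and magnetisation.
All results are analytical.
\end{abstract}

\section{Introduction}

A quantum gas quenched far from equilibrium can lose the memory of its preparation and evolve by a mere rescaling of its correlations.
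The exponents of this rescaling identify a non-thermal fixed point, and they can be determined only if the simulated system spans a wide range of lengths.
Siovitz et al.~\cite{Siovitz} describe such computations for the spin-1 Bose gas, whose one-dimensional spin textures coarsen with an exponent $\beta\simeq1/4$ \cite{Schmied}.
Their split-step Fourier code runs about ten times faster on GPUs than on CPUs, but each realisation has to fit into one GPU.
They identify the distribution of a single lattice over several GPUs as the next step, and expect that the data exchange will probably force one to give up the split-step Fourier method.

There are two established ways of distributing a spectral method.
The first keeps the global Fourier transform and transposes the data, so that the traffic is proportional to the \emph{volume} of a subdomain \cite{Verma}.
Multipole-accelerated transforms reduce the number of transpositions but retain this proportionality \cite{Edelman,Cecka}.
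The second uses local transforms and exchanges a halo of guard cells \cite{Vay,Vincenti,Chen}.
This is exact for operators of finite range, as in the recent multi-GPU solver of Ref.~\cite{Li}.
The discrete kinetic propagator, however, has an algebraic tail, and we will see that a halo must have a width of order $1/\eps$, or of the order of the subdomain, to reproduce it to accuracy $\eps$.

Two further lines of work are close to ours.
Long-range couplings can be compressed to low rank \cite{Greengard}, and for Cauchy-like matrices the off-diagonal blocks of size $L$ are known to have numerical rank $O(\ln L\,\ln\eps^{-1})$ \cite{Beckermann}.
Such compression does not in general preserve unitarity, on which runs of a million time steps rely.
In fibre optics, recursive filters have been used in place of the Fourier step for band-limited signals \cite{Plura}.
To our knowledge, neither approach has given the minimal communication for the kinetic propagator, or a unitary scheme that attains it.

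Here we obtain both.
The propagator used in Ref.~\cite{Siovitz} can be kept, to any prescribed accuracy on every grid mode, with a traffic proportional to the \emph{surface} of the subdomains, and we find the optimal factor including its leading constant.
The construction builds on Newman's rational approximation of $|x|$ \cite{Newman}, with graded nodes in the spirit of Ref.~\cite{Ganelius}.
For infinitely wide subdomains, the $\ln^{2}\eps^{-1}$ law is the counterpart of the root-exponential laws known for that problem \cite{Stahl} and for Hankel matrices \cite{Widom}.
What we add is the law at finite width, uniform in all parameters with an $O(\Lambda)$ remainder, and its realisation by an exactly unitary distributed step.

\section{Distributed simulations of spinor quantum gases}

We first state the problem and the results.
We then construct the unitary step, prove that its communication cannot be undercut, and insert it into the non-linear evolution.

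\subsection{The communication cost of a kinetic step}\label{sec:results}

In units $\hbar=m=1$, the spin-1 field $\psi=(\psi_{1},\psi_{0},\psi_{-1})^{T}$ obeys
\begin{equation}
\ii\partial_{t}\psi=\Big[-\tfrac12\Delta+qf_{z}^{2}+c_{0}\rho+c_{1}\mathbf{F}\cdot\mathbf{f}\Big]\psi\,,
\qquad \rho=\psi^{\dagger}\psi\,,\quad \mathbf{F}=\psi^{\dagger}\mathbf{f}\,\psi\,,
\label{eq:GPE}
\end{equation}
where $\mathbf f$ are the spin-1 matrices.
In a splitting method only the kinetic step couples different sites, and it factorises over the coordinate axes.
On a periodic line of $N$ sites with spacing $h$ it is the unitary matrix $U$ defined by
\begin{equation}
U\,e^{\ii\theta j}=e^{-\ii\tau\theta^{2}}e^{\ii\theta j}\,,\qquad
\theta\in\tfrac{2\pi}{N}\mathbb{Z}\cap(-\pi,\pi]\,,\qquad \tau=\frac{\Delta t}{2h^{2}}\,.
\end{equation}
We fix any $\tau_{0}\ge1$ and allow $0<\tau\le\tau_{0}$.
This includes the usual stability range $\tau\le1/\pi$ \cite{Weideman}.
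The constants $C,c>0$ and those implied by $O(\cdot)$ depend on $\tau_{0}$ only.
Norms are Euclidean norms and the corresponding operator norms, and $s_{1}\ge s_{2}\ge\dots$ denote singular values.

Let $N=PL$, with $P\ge2$ and $L$ even.
GPU number $p=0,\dots,P-1$ stores the slab of sites $pL,\dots,(p+1)L-1$ of each of $J$ lines.
The lines are labelled by spin component, transverse position and run, and we take $J$ to be a multiple of $P$.
In more than one dimension the transverse propagator is a unitary acting within each slab, and it does not affect the communication.

A \emph{protocol} is a finite schedule of messages with prescribed senders, receivers and lengths.
Each message may be any continuous function of the sender's data and of the messages it has received before.
At the end, each GPU computes its part of the output from what it knows.
A protocol may also use a \emph{relay}, such as the host computer, which initially holds no field data.
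It has accuracy $\eps$ if its output is within $\eps$ of $(U\otimes1_{J})\psi$ whenever $\|\psi\|\le1$.
Its \emph{cost} is the largest number of complex values received by one GPU, divided by $J$.
The usual two transpositions have cost $2L(1-1/P)$.

For $0<\eps\le\min\{1,\tau e^{-2}\}$, and with $\ln_{+}=\max\{\ln,0\}$, we define
\begin{equation}
\Lambda=\ln\frac{\tau}{\eps}\,,\qquad
\ell_{L}=\min\Big\{\Lambda,\ \ln_{+}\frac{L}{\Lambda}\Big\}\,,\qquad
\Phi(L)=\frac{1}{\pi^{2}}\Big(\Lambda\ell_{L}-\frac{\ell_{L}^{2}}{2}\Big)\,.
\end{equation}

\begin{theorem}\label{thm:law}
The least cost of a protocol of accuracy $\eps$ is
\begin{equation}
W=2\,\Phi(L)+O(\Lambda)\,,
\label{eq:law}
\end{equation}
uniformly in $P$, $L$, $J$, $\tau$ and $\eps$.
The lower bound holds even if relays are allowed.
The upper bound is attained by a linear protocol with two rounds and no relay.
\end{theorem}

Since $2\Phi(L)\ge\Lambda\ell_{L}/\pi^{2}$, the first term dominates as soon as $\Lambda$ and $L/\Lambda$ are both large.
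It grows logarithmically with $L$ and saturates at $\Lambda^{2}/\pi^{2}$ for $L\ge\Lambda e^{\Lambda}$.

Our second result concerns the structure of the step.
Let $(S\psi)_{j}=(\psi_{j-1}+2\psi_{j}+\psi_{j+1})/4$, which has the eigenvalues $\cos^{2}(\theta/2)$.

\begin{theorem}\label{thm:filter}
There is an explicit rational function $R$ of degree $r\le\Phi(N)+O(\Lambda)$ such that $\Ut=R(S)$ is unitary, symmetric and translation invariant, and $\|\Ut-U\|\le\eps$.
The matrix $\Ut$ can be applied exactly in two rounds, at cost $2r$ with a relay and at cost $4r(1-1/P)$ without one.
\end{theorem}

We have $0\le\Phi(N)-\Phi(L)\le\pi^{-2}\Lambda\ln P$.
With a relay, exact unitarity and translation invariance therefore add at most $O(\Lambda\ln P)$ to the minimum \eqref{eq:law}.
For $L\ge\Lambda e^{\Lambda}$ they add only $O(\Lambda)$, whatever the value of $P$.

\subsection{An exactly unitary step without global transforms}\label{sec:filter}

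We prove Theorem~\ref{thm:filter}.
Set $x=\cos(\theta/2)\in[0,1]$.
The phase $\theta^{2}$ is analytic in $x$ on this interval, whereas the eigenvalue of $S$ is $x^{2}$.
The difficulty is thus a square root at the edge $x=0$ of the Brillouin zone, and we remove it with a product of Newman's type,
\begin{equation}
B(x)=\prod_{\nu}\frac{x_{\nu}-x}{x_{\nu}+x}\,,\qquad x_{\nu}>0\,.
\end{equation}
With $x=e^{-v}$ and $x_{\nu}=e^{-v_{\nu}}$ one has $-\ln|B|=\sum_{\nu}\kappa(v-v_{\nu})$, where
\begin{equation}
\kappa(t)=\ln\coth\frac{|t|}{2}=2\sum_{n=1,3,5,\dots}\frac{e^{-n|t|}}{n}\,,\qquad
\int_{\mathbb R}\kappa(t)\,\dd t=\frac{\pi^{2}}{2}\,.
\label{eq:kappa}
\end{equation}
The series shows that $\kappa$ is positive, even, convex on each half-line, and obeys $\kappa(v+t)\le e^{-t}\kappa(v)$ for $v,t>0$.

\begin{lemma}\label{lem:newman}
Let $A\ge1$, let $M$ be an integer with $1\le M<A+1$, and put $n_{m}=\lceil(A-m)/\pi^{2}\rceil$.
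Take as nodes $v_{\nu}$
\begin{itemize}
\item[(a)] the points $m+i/n_{m}$ with $0\le m<M$ and $0\le i<n_{m}$, and the point $M$;
\item[(b)] $\lceil(A+1)/\pi^{2}\rceil$ further copies of $0$ and $\lceil\max\{A-M,0\}/\pi^{2}\rceil$ further copies of $M$.
\end{itemize}
There are $(AM-M^{2}/2)/\pi^{2}+O(A)$ nodes, and $xB(x)^{2}\le e^{2.2-A}$ for $e^{-M}\le x\le1$.
\end{lemma}

\begin{proof}
The count follows by summing the $n_{m}$.
Let $v\in[0,M]$ not be a node, since otherwise $B=0$.
The nodes (a) divide $[0,M]$ into cells.
On a cell that does not contain $v$, convexity shows that the average of $\kappa(v-\cdot)$ is at most the mean of its two endpoint values.

Suppose $v$ divides its own cell in the ratio $\alpha:(1-\alpha)$.
For the function $-\ln|v-\cdot|$, the average exceeds the endpoint mean by
\[
1+\big(\tfrac12-\alpha\big)\ln\frac{\alpha}{1-\alpha}\le1\,.
\]
The remainder $\kappa(t)+\ln|t|$ varies by less than $0.1$ on $0<|t|\le1$.
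On this cell the average of $\kappa(v-\cdot)$ therefore exceeds the endpoint mean by at most $1.1$.

A cell in $[m,m+1]$ has length $1/n_{m}$, and $n_{m}\ge(A-t)/\pi^{2}$ on it.
Summing over the cells gives
\[
\sum_{\text{(a)}}\kappa(v-v_{\nu})\ge\frac{1}{\pi^{2}}\int_{0}^{M}\kappa(v-t)(A-t)\,\dd t-1.1\,.
\]
By $\kappa(v+t)\le e^{-t}\kappa(v)$, the integrals of $\kappa(v-t)(A-t)$ over $t<0$ and over $t>M$ are at most $(A+1)\kappa(v)$ and $\max\{A-M,0\}\kappa(M-v)$, respectively.
The nodes (b) supply these two amounts, divided by $\pi^{2}$.
Hence
\[
-\ln|B|\ge\frac{1}{\pi^{2}}\int_{\mathbb R}\kappa(v-t)(A-t)\,\dd t-1.1=\frac{A-v}{2}-1.1\,,
\]
which is the claim.
\end{proof}

\paragraph{Choice of nodes.}
We set
\begin{equation}
K=2\pi^{2}\tau\,e^{2\pi^{2}\tau}\,,\qquad A=\ln\frac{40K}{\eps}\,,\qquad
M=\max\Big\{1,\Big\lceil\min\Big(A,\ln\frac{N}{A}\Big)\Big\rceil\Big\}\,,
\label{eq:parameters}
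\end{equation}
so that $A=\Lambda+O(1)$ and $M=\ell_{N}+O(1)$.
On the grid, $x$ takes the values $\sin(\pi n/N)\ge2n/N$ with $0\le n\le N/2$.
If $M\ge A$, then $xB^{2}\le e^{-A}$ for $x<e^{-M}$, because $|B|\le1$ for $x\ge0$.
Otherwise $e^{-M}\le A/N$, so fewer than $A/2$ grid values lie in $(0,e^{-M})$, and we append these to the $x_{\nu}$.
Appending nodes can only decrease $|B|$.
In both cases $B$ has $n_{B}\le\Phi(N)+O(\Lambda)$ factors, and
\begin{equation}
xB(x)^{2}\le e^{2.2-A}<\frac{\eps}{4K}\qquad\text{for all grid values of }x\,.
\label{eq:Bgrid}
\end{equation}

\paragraph{The half step.}
Extend $\theta=2\arccos x$ to $x\in[-1,1]$ and put $z=(1-x)/2$.
Then $\theta^{2}=16\arcsin^{2}\!\sqrt z$ is a power series in $z$ with non-negative coefficients and no constant term, and it converges to $4\pi^{2}$ at $z=1$.
Consequently
\[
\chi(x)=e^{\ii\tau\theta^{2}/2}=1+\sum_{n\ge1}\chi_{n}z^{n}\,,\qquad |\chi_{n}|\le g_{n}\,,
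\]
where $e^{\tau\theta^{2}/2}=1+\sum_{n\ge1}g_{n}z^{n}$ and $\sum_{n}g_{n}=e^{2\pi^{2}\tau}-1\le K$.
Let $T(x)$ be the series for $\chi$ truncated after the degree $n_{T}=\lceil\log_{2}(2K/\eps)\rceil=O(\Lambda)$.
For $x\in[0,1]$ we have $z\le1/2$, and so
\begin{equation}
|T(x)-\chi(x)|\le K\,2^{-n_{T}-1}\le\eps/4\,.
\label{eq:T1}
\end{equation}
With $\varphi=2\arcsin x\le\pi x$, the points $\pm x$ correspond to $\theta=\pi\mp\varphi$.
Comparing term by term with the series of the $g_{n}$, we find
\begin{equation}
|T(-x)-T(x)|\le e^{\tau(\pi+\varphi)^{2}/2}-e^{\tau(\pi-\varphi)^{2}/2}\le2\pi\tau\varphi\,e^{2\pi^{2}\tau}\le Kx\,.
\label{eq:T2}
\end{equation}

\paragraph{The rational function.}
Let $Q(x)=\prod_{\nu}(x_{\nu}+x)^{2}$.
We define a polynomial $\mathcal N$ and the function $R$ by
\begin{equation}
\mathcal N(x^{2})=T(x)Q(x)+T(-x)Q(-x)\,,\qquad
R(s)=\frac{\overline{\mathcal N}(s)}{\mathcal N(s)}\,,
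\label{eq:R}
\end{equation}
where the bar conjugates the coefficients.
The degree of $R$ is $r\le n_{B}+\lfloor n_{T}/2\rfloor\le\Phi(N)+O(\Lambda)$, and $|R|=1$ on the real axis.
Since $B^{2}=Q(-x)/Q(x)$,
\[
\frac{\mathcal N(x^{2})}{Q(x)+Q(-x)}=T(x)+\big[T(-x)-T(x)\big]\frac{B^{2}}{1+B^{2}}\,.
\]
By Eqs.~\eqref{eq:Bgrid}--\eqref{eq:T2}, this differs from $\chi(x)$ by less than $\eps/2$ at every grid value.
The denominator on the left is positive and $|\chi|=1$.
Hence $\mathcal N(x^{2})\neq0$, and the angle $\vartheta$ between $\mathcal N(x^{2})$ and $\chi(x)$ obeys $|\sin\vartheta|<\eps/2$.
It follows that
\[
\big|R(x^{2})-e^{-\ii\tau\theta^{2}}\big|=2|\sin\vartheta|<\eps\,,
\]
that is, $\|R(S)-U\|<\eps$.
As $S$ is real, symmetric and translation invariant, $\Ut=R(S)$ has the stated structure.

\paragraph{Distributed evaluation.}
After cancelling common factors, $R(s)=\gamma_{0}\prod_{\nu=1}^{r}(s-\bar\sigma_{\nu})/(s-\sigma_{\nu})$ with $|\gamma_{0}|=1$ and non-real $\sigma_{\nu}$.
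The error bound is strict, so an arbitrarily small displacement makes the $\sigma_{\nu}$ distinct without spoiling it or unitarity.
Each pole can be written as $\sigma=(2+a+a^{-1})/4$ with $0<|a|<1$, and then
\[
(S-\sigma)^{-1}=-\frac{4a}{1-a^{2}}\,G_{a}\,,\qquad (G_{a}\psi)_{j}=\sum_{n\in\mathbb Z}a^{|n|}\psi_{j+n}\,,
\]
where $\psi$ is continued periodically.
Partial fractions give $\Ut=\gamma_{0}+\sum_{\nu=1}^{r}\gamma_{\nu}G_{a_{\nu}}$.
On slab $p$, for $0\le j<L$,
\begin{equation}
(G_{a}\psi)_{pL+j}=\sum_{k=0}^{L-1}a^{|j-k|}\psi_{pL+k}+a^{j+1}\alpha^{+}_{p}+a^{L-j}\alpha^{-}_{p}\,,
\label{eq:slab}
\end{equation}
where, with slab indices taken modulo $P$,
\begin{equation}
\alpha^{\pm}_{p}=\frac{1}{1-a^{N}}\sum_{i=0}^{P-1}a^{iL}\mu^{\pm}_{p\mp(1+i)}\,,\quad
\mu^{+}_{p}=\sum_{k=0}^{L-1}a^{L-1-k}\psi_{pL+k}\,,\quad
\mu^{-}_{p}=\sum_{k=0}^{L-1}a^{k}\psi_{pL+k}\,.
\label{eq:moments}
\end{equation}
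This is the familiar partitioning of a linear recurrence \cite{Wang}.
In the first round each GPU sends its $2r$ moments $\mu^{\pm}_{p}$ per line to the relay.
In the second it receives its $2r$ coefficients $\alpha^{\pm}_{p}$.
Without a relay, each GPU takes over this task for $J/P$ of the lines, and receives $2r(1-1/P)J$ values in each round.
This proves Theorem~\ref{thm:filter}.\qed

\medskip
The local sums in \Eq{slab} combine into one fixed $L\times L$ Toeplitz matrix, which can be applied by a local Fourier transform of length $2L$.
The remaining work on each GPU consists of two matrix products, with $O(rL)$ operations per line.

For a matrix $X$, we write $X_{\mathrm{in}}$ for the block that maps the sites outside slab $0$ into slab $0$.
Equation \eqref{eq:slab} shows that
\begin{equation}
\operatorname{rank}\Ut_{\mathrm{in}}\le2r\,.
\label{eq:rank}
\end{equation}

\subsection{The minimal communication}\label{sec:minimal}

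We now prove Theorem~\ref{thm:law}.
For periodically continued fields, $(U\psi)_{j}=\sum_{k\in\mathbb Z}u_{|j-k|}\psi_{k}$, where
\[
u_{n}=\frac{1}{2\pi}\int_{-\pi}^{\pi}\big(e^{-\ii\tau\theta^{2}}-1\big)e^{\ii n\theta}\,\dd\theta\qquad(n\ge1)\,.
\]
We move the contour up to $\operatorname{Im}\theta=Y=\tau_{0}^{-1/2}$.
The two vertical sides give the first term, and the top side the second term, of
\begin{equation}
u_{n}=\lambda(-1)^{n}\int_{0}^{Y}w(y)\,e^{-ny}\,\dd y+t_{n}\,,\qquad
w(y)=\frac{1}{\pi}e^{\ii\tau y^{2}}\sinh(2\pi\tau y)\,,
\label{eq:kernel}
\end{equation}
with $\lambda=-\ii e^{-\ii\tau\pi^{2}}$ and $|t_{n}|\le C\tau e^{-nY}$.
Because $\tau y^{2}\le1$ and $2\cos1>1$,
\begin{equation}
\tau y\le\operatorname{Re}w(y)\le|w(y)|\le C\tau y\qquad(0\le y\le Y)\,.
\label{eq:w}
\end{equation}
In particular $u_{n}=O(\tau/n^{2})$, so the sum over $k$ converges absolutely.

\paragraph{Why halos fail.}
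Equations \eqref{eq:kernel} and \eqref{eq:w} give $\operatorname{Re}[(-1)^{n}u_{n}/\lambda]\ge\tau/(2n^{2})$ for all $n$ beyond some $n_{0}=n_{0}(\tau_{0})$.
Suppose that a GPU sees only the sites within distance $b$ of its slab, where $n_{0}\le b\le L/3$.
Let $\psi_{k}=(-1)^{k}/\sqrt b$ on the $b$ sites just beyond its left halo, and $\psi_{k}=0$ elsewhere.
The GPU cannot distinguish $\psi$ from $-\psi$.
Yet the overlap of $U\psi$ with the vector $(-1)^{j}/\sqrt b$ on the first $b$ sites of the slab has modulus at least $b\,\tau/[2(3b)^{2}]$.
Here the periodic images contribute with the same sign, since $N$ is even.
Thus $\eps\ge\tau/(18b)$, and the halo would have to be exponentially wide in $\Lambda$.

\paragraph{Near and far fields.}
If $L<2\Lambda/Y$, then $\Phi(L)=O(\Lambda)$ and the transpositions cost $O(\Lambda)$, so Theorem~\ref{thm:law} holds.
From now on let $L\ge2\Lambda/Y$, and put
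\begin{equation}
\delta=\frac{2\Lambda}{L}\,,\qquad b=\Big\lceil\frac{\Lambda}{Y}\Big\rceil\,,\qquad D=\lceil15\Lambda\rceil\,,\qquad
h_{n}=\int_{\delta}^{Y}w(y)e^{-ny}\,\dd y\,.
\end{equation}
Let $H=(h_{j+k+1})_{j,k\ge0}$, which is a compact Hankel operator, and let $H_{0}$ be its $L/2\times L/2$ corner, padded with zeros where necessary.
Neither depends on $P$.

\begin{lemma}\label{lem:split}
We have $\|H-H_{0}\|\le C\eps$ and
\[
U=U_{\mathrm{loc}}+U_{\mathrm{near}}+U_{\mathrm{halo}}+U_{\mathrm{far}}+E\,,\qquad\|E\|\le C\eps\,,
\]
with the following properties.
\begin{itemize}
\item $U_{\mathrm{loc}}$ acts within each slab.
\item $U_{\mathrm{near}}$ couples each half of a slab only to the adjacent half of the neighbouring slab. Up to a reflection and diagonal phases, each such block equals $H_{0}$.
\item $U_{\mathrm{halo}}$ couples only sites at distance at most $b$.
\item $U_{\mathrm{far}}=VZV^{T}$ for some matrix $Z$, where $V$ is block diagonal with one $L\times D$ block for each slab.
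\end{itemize}
\end{lemma}

\begin{proof}
We use the Schur test: if the coefficient of $\psi_{k}$ in $(X\psi)_{j}$, $k\in\mathbb Z$, is bounded by $e_{|j-k|}$, then $\|X\|\le2\sum_{n}e_{n}$.
The terms of $\sum_{k}u_{|j-k|}\psi_{k}$ with $k$ in the slab of $j$ form $U_{\mathrm{loc}}$.
In all other terms we insert \Eq{kernel} and split the integral at $y=\delta$.

Of the $t_{n}$ we keep those with $n\le b$, which defines $U_{\mathrm{halo}}$.
The others sum in modulus to at most $C\tau e^{-bY}\le C\eps$.

Of the $h_{n}$ we keep those that connect adjacent half slabs, which defines $U_{\mathrm{near}}$.
All omitted terms have $n>L/2$, and by \Eq{w}
\[
\sum_{n>L/2}|h_{n}|\le\int_{\delta}^{Y}\frac{|w(y)|\,e^{-yL/2}}{e^{y}-1}\,\dd y\le C\tau e^{-\Lambda}=C\eps\,.
\]
The same sum bounds $\|H-H_{0}\|$.

There remains the integral over $0\le y\le\delta$.
Let $j$ and $k$ lie in different slabs $p,p'\in\mathbb Z$ of the continued line, at depths $j',k'\in[0,L)$ from the ends that face each other.
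Then $|j-k|=1+j'+k'+(|p-p'|-1)L$.
We replace $e^{-yj'}$ and $e^{-yk'}$ by their Taylor polynomials of degree $D-1$.
As $yj',yk'\le2\Lambda$, each has a relative error of at most $e^{2\Lambda}(2e\Lambda/D)^{D}\le e^{-\Lambda}$.
By the Schur test, the resulting error is at most
\[
6e^{-\Lambda}\int_{0}^{\delta}\frac{|w(y)|}{e^{y}-1}\,\dd y\le C\eps\,.
\]
Each block is now $(-1)^{j-k}$ times a polynomial of degree less than $D$ in each of $j$ and $k$, and this remains true after summing the periodic images.
This defines $U_{\mathrm{far}}$, the columns of each block of $V$ being $(-1)^{j}j^{i}$ with $0\le i<D$.
\end{proof}

The block $(U_{\mathrm{near}})_{\mathrm{in}}$ has the same non-zero singular values as $H_{0}\oplus H_{0}$, while
\begin{equation}
\operatorname{rank}\,(U_{\mathrm{halo}}+U_{\mathrm{far}})_{\mathrm{in}}\le2b+D=O(\Lambda)\,.
\label{eq:lowrank}
\end{equation}

\paragraph{Upper bound.}
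Apply Lemma~\ref{lem:split} and Theorem~\ref{thm:filter} with $P=2$.
By Eqs.~\eqref{eq:rank} and \eqref{eq:lowrank}, $H_{0}\oplus H_{0}$ lies within $C\eps$ of a matrix of rank at most $2\Phi(2L)+O(\Lambda)=2\Phi(L)+O(\Lambda)$.
Hence $H_{0}$ lies within $C\eps$ of a matrix of rank $n\le\Phi(L)+O(\Lambda)$.

Now let $P$ be arbitrary, and use this matrix in place of $H_{0}$.
The blocks of $U_{\mathrm{near}}$ occupy disjoint rows and disjoint columns, so the error is still at most $C\eps$.
To apply $U_{\mathrm{near}}$ and $U_{\mathrm{halo}}$, a GPU receives $n+b$ values per line from each of its two neighbours.
To apply $U_{\mathrm{far}}$, each GPU collects the moments $V^{T}\psi$ for $J/P$ of the lines, multiplies them by $Z$ and returns the results, at a cost below $2D$.
This protocol has two rounds, accuracy $C\eps$ and cost $2\Phi(L)+O(\Lambda)$.
Replacing $\eps$ by $\eps/C$ changes $\Phi$ by $O(\Lambda)$, which proves the upper bound.

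\paragraph{Lower bound.}
We use the theorem of Adamyan, Arov and Krein \cite{AAK,Peller}: for a bounded Hankel operator $H$ on $\ell^{2}$, there is a Hankel operator $H'$ of rank at most $n$ with $\|H-H'\|=s_{n+1}(H)$.
We identify a sequence $(a_{k})$ with the function $a(z)=\sum_{k}a_{k}z^{k}$ in the Hardy space of the unit disc.
The kernel of $H'$ is shift invariant and has codimension at most $n$.
By Beurling's theorem, it consists of all multiples of a Blaschke product $\mathcal B$ with at most $n$ zeros.
Estimating such a product by its logarithmic integral is a classical device \cite{Newman}.

\begin{lemma}\label{lem:lower}
If $s_{n+1}(H)\le C\eps$, then $n\ge\Phi(L)-O(\Lambda)$.
\end{lemma}

\begin{proof}
Let $g$ have unit norm, and put $a=\mathcal Bg$.
Then $\|a\|=1$ and $H'a=0$, so by \Eq{w}
\begin{equation}
C\eps\ge\operatorname{Re}\langle a,Ha\rangle\ge\tau\int_{\delta}^{Y}y\,\big|\mathcal B(e^{-y})\,g(e^{-y})\big|^{2}e^{-y}\,\dd y\,.
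\label{eq:test}
\end{equation}
Substitute $z=e^{-y}=\tanh(v/2)$.
Then $e^{-v}=\tanh(y/2)\le y/2$ and $|e^{-y}\dd y|=(1-z^{2})\,\dd v/2$.
The range of $v$ starts at $v_{*}=-\ln\tanh(Y/2)=O(1)$ and extends at least to $\ln(2/\delta)=\ln(L/\Lambda)$.

Let $M'=\lfloor\ell_{L}-v_{*}\rfloor$.
If $M'<1$, then $\Phi(L)=O(\Lambda)$ and there is nothing to prove.
Otherwise the intervals $I_{m}=[v_{*}+m,v_{*}+m+1]$, $0\le m<M'$, lie in the range of integration.
For each $m$ we choose
\[
g(z)=\frac{(1-z_{m}^{2})^{1/2}}{1-z_{m}z}\,,\qquad z_{m}=\tanh\frac{v_{*}+m}{2}\,.
\]
On $I_{m}$ we have $(1-z^{2})|g|^{2}=\cosh^{-2}[(v-v_{*}-m)/2]\ge3/4$.
Equation \eqref{eq:test} and Jensen's inequality give
\[
C\eps\ge c\,\tau e^{-m}\exp\Big(2\int_{I_{m}}\ln|\mathcal B|\,\dd v\Big)\,,
\qquad\text{hence}\qquad
-2\int_{I_{m}}\ln|\mathcal B|\,\dd v\ge\Lambda-m-O(1)\,.
\]
In the variable $\xi=(1-z)/(1+z)=e^{-v}$, a factor of $\mathcal B$ has the modulus $|\xi-\zeta|/|\xi+\bar\zeta|$ for some $\zeta$ with $\operatorname{Re}\zeta>0$.
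This is at least $\big|\xi-|\zeta|\big|/(\xi+|\zeta|)=\exp[-\kappa(v+\ln|\zeta|)]$.
By \Eq{kappa}, therefore, $-2\int_{\mathbb R}\ln|\mathcal B|\,\dd v\le\pi^{2}n$.
Since $|\mathcal B|\le1$, summing over $m$ yields
\[
\pi^{2}n\ge\Lambda M'-M'^{2}/2-O(M')=\pi^{2}\Phi(L)-O(\Lambda)\,.\qedhere
\]
\end{proof}

Let $n_{\eps}$ be the number of singular values of $U_{\mathrm{in}}$ that exceed $\eps$.
By Lemma~\ref{lem:split} and \Eq{lowrank}, $H\oplus H$ lies within $C\eps$ of an operator of rank at most $n_{\eps}+2b+D$.
Thus $s_{n+1}(H)\le C\eps$ for $n=\lfloor(n_{\eps}+2b+D)/2\rfloor$, and Lemma~\ref{lem:lower} gives
\begin{equation}
n_{\eps}\ge2\,\Phi(L)-O(\Lambda)\,.
\end{equation}

It remains to show that no protocol costs less than $n_{\eps}$.
We use the antipodal argument known from the theory of non-linear widths \cite{DeVore}.
There is a space of inputs of complex dimension $n_{\eps}J$ which vanish on slab $0$ and satisfy $\|(U_{\mathrm{in}}\otimes1_{J})\psi\|>\eps$ whenever $\|\psi\|=1$.
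Suppose that GPU $0$ receives fewer than $n_{\eps}J$ complex values.
These values define a continuous map from the sphere $S^{2n_{\eps}J-1}$ into a real space of dimension at most $2n_{\eps}J-2$.
By the Borsuk--Ulam theorem, some pair $\pm\psi$ produces the same values.
GPU $0$ starts from zero data in both cases and therefore returns the same output.
The two correct outputs are more than $2\eps$ apart, so one of the errors exceeds $\eps$.
This proves Theorem~\ref{thm:law}.\qed

\subsection{Propagation of the interacting gas}\label{sec:nonlinear}

The interaction part of \Eq{GPE} conserves $\rho$ and $\mathbf F$ at every site.
Its exact flow, used for splitting methods by Symes, McLachlan and Blakie \cite{Symes}, is therefore
\[
\mathcal I_{t}(\psi)=\exp\big[-\ii t\,(c_{0}\rho+c_{1}\mathbf F\cdot\mathbf f)\big]\psi\,,
\]
which needs no communication.
Let $U_{\perp}$ be the kinetic step along the undivided axes.
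The distributed time step is
\begin{equation}
\psi\;\mapsto\;\mathcal I_{\Delta t/2}\Big(e^{-\ii q\Delta tf_{z}^{2}}\,U_{\perp}\,\Ut\;\mathcal I_{\Delta t/2}(\psi)\Big)\,.
\label{eq:step}
\end{equation}
It has the cost given in Theorem~\ref{thm:filter} and the following properties, of which the first two hold for any number of steps.

\emph{(i) It preserves the structure of the dynamics exactly.}
The map $\mathcal I_{t}$ is a Hamiltonian flow that conserves $\rho$ and $F_{z}$ pointwise, and the linear factors act unitarily on each spin component.
Hence the step is symplectic and conserves atom number and magnetisation.
Complex conjugation inverts every factor, because $\Ut$ is symmetric and unitary, so the step is time reversible.
It also commutes with all lattice translations.
In particular, the result does not depend on $P$ or on the position of the interfaces, and these cannot pin a defect.

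\emph{(ii) It is itself a split-step Fourier step.}
The matrix $\Ut$ is diagonal in the Fourier basis, with unimodular eigenvalues within $\eps$ of those of $U$.
Thus \Eq{step} coincides with the ordinary single-GPU step for a real dispersion relation $\widetilde\omega$ such that
\begin{equation}
\big|\widetilde\omega(\mathbf k)-|\mathbf k|^{2}/2\big|\le\frac{\pi\eps}{2\Delta t}\qquad\text{for every grid momentum }\mathbf k\,.
\end{equation}
This statement does not deteriorate when chaotic trajectories separate.

\emph{(iii) It follows individual trajectories.}
Let $\widetilde\psi^{\,n}$ and $\psi^{n}$ result from $n$ steps with $\Ut$ and with $U$, starting from the same $\psi^{0}$.
Suppose that $\rho\le\rho_{*}$ at the start of every interaction substep of both.
The ball $\rho\le\rho_{*}$ is convex and invariant under $\mathcal I_{t}$, and on it the derivative of the interaction vector field is bounded by $\Gamma=3(|c_{0}|+|c_{1}|)\rho_{*}$.
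Each step therefore multiplies the difference by at most $e^{\Gamma\Delta t}$ and adds at most $\eps\,e^{\Gamma\Delta t/2}\|\psi^{0}\|$, so that
\[
\|\widetilde\psi^{\,n}-\psi^{n}\|\le n\,\eps\,e^{\Gamma n\Delta t}\,\|\psi^{0}\|\,.
\]

\medskip
As an example, consider lines of $N=4096$ sites, the length used in the one-dimensional runs of Ref.~\cite{Siovitz}, and choose $P=4$, $\tau=0.05$ and $\eps=10^{-8}$.
Equation \eqref{eq:parameters} gives $K\approx2.648$, $A\approx23.08$ and $M=6$.
Lemma~\ref{lem:newman} then prescribes $22$ nodes, three grid values are appended, and $n_{T}=29$.
Hence $r\le25+14=39$.
Per line and time step, a GPU receives at most $78$ values with a relay and $117$ without one, compared with $1536$ for the two transpositions.
These numbers are evaluations of the formulas above.

\section{Discussion and Conclusions}

The memory of a single GPU need not limit split-step Fourier simulations of universal dynamics.
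The kinetic step can be distributed while exchanging a fraction $O(\Lambda^{2}/L)$ of the stored field, which tends to zero for large subdomains.
Equation \eqref{eq:law} gives the minimal exchange up to $O(\Lambda)$, for any number of GPUs.
The rational step \eqref{eq:R} retains the conservation laws and the translation invariance of the original method.
For a fixed number of GPUs its cost is optimal to leading order if a relay is available or if $P=2$, and it is within a factor of two of the optimum otherwise.
Nothing in the kinetic step depends on the number of components or on the form of a local interaction, and for a decomposition along several axes it can be applied axis by axis.

The leading term of \Eq{law} is the price of the modes close to the edge of the Brillouin zone.
They are part of the unfiltered method, and they are occupied when the initial fluctuations are white noise.
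If accuracy is required only for $|\theta|\le\theta_{0}<\pi$, one can keep $M$ fixed in Lemma~\ref{lem:newman}.
The same construction then gives an exactly unitary step with $r=O(\Lambda)$, where the constant now also depends on $\theta_{0}$.

Our results count transmitted numbers in exact arithmetic, for one application of the kinetic step.
We have not implemented the scheme, and we claim neither a gain in wall time nor new values of scaling exponents.
The gain on a given machine will depend on the balance between the saved traffic and the additional $O(r)$ operations per site.
Rounding errors in the partial fractions remain to be analysed, and the $O(\Lambda)$ terms, which matter at moderate sizes, have not been optimised.
It also remains open whether exact unitarity can be combined with the optimal leading constant for $P>2$ without a relay.

\end{document}
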